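\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}

\begin{document}

\title{Counting Eigenmodes in Distributed Large-scale MIMO Systems: A Sharp Rank Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
This paper determines the number of significant eigenvalues of the channel covariance matrix of a distributed antenna system under the one-ring model. Earlier work gave the upper bound $4\pi r/\lambda+o(r)$ in terms of the scattering radius $r$ and the wavelength $\lambda$, using planar wavefronts and no path loss. We keep the exact spherical wavefronts, allow any path loss exponent, and obtain matching upper and lower bounds for every number $M$ of randomly placed antennas. For a user at the center of a circular cell and a small eigenvalue threshold, the rank is asymptotic to the minimum of $M$ and a closed form expression. It reaches $4\pi r/\lambda$ with no oversampling, stays there as long as $M=o((r/\lambda)^3)$, and then grows like $M^{1/5}$. For dense arrays in a cell of any shape we also identify the remainder term, which passes through three regimes and changes sign. As a by-product, the limiting spectrum of square random Vandermonde matrices with uniform phases is shown to have no atom at zero.
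\end{abstract}

\begin{IEEEkeywords}
massive MIMO, distributed antennas, covariance matrix, numerical rank, near field, random Vandermonde matrix.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{oherent} processing of a large number of antennas rejects interference only if the channels of the users can be told apart. Second-order statistics are useful here. When each channel covariance is concentrated on a small subspace, users who share a pilot can still be separated, and beamforming can be carried out in reduced dimension \cite{yin2013,adhikary2013}. The dimension of this subspace is thus a basic design parameter.

For antennas scattered over a cell, this dimension was studied by Yin, Gesbert and Cottatellucci \cite{yin2014}. They surround the user with a ring of scatterers of radius $r$, set all path losses to one, and obtain in their Theorem~1
\begin{equation}\label{eq:old}
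\rank(\bR)\le \frac{4\pi r}{\lambda}+o(r).
\end{equation}
Their argument cuts the ring into segments, treats the wavefronts on each segment as planar, and adds up dimensions. Their simulations, which count the eigenvalues above a fixed threshold, suggest that the bound is tight until the rank saturates at the number $M$ of antennas. No lower bound is proved, and neither the remainder nor its dependence on $M$ is specified.

The leading term in \eqref{eq:old} is familiar from the theory of continuous apertures \cite{bucci1987,kennedy2007,franceschetti2015}, and it agrees with the recent geometric estimates based on mutual shadow length \cite{gustafsson2026}. For Helmholtz fields radiated from a disk, the cutoff can be located through Bessel functions \cite{griesmaier2017,karamehmedovic2018}, and an excess bandwidth of order $(r/\lambda)^{1/3}$ is used to truncate multipole series \cite{bucci1987,song2001}. Bounds on the approximate separability of the Green's function appear in \cite{engquist2018}. These works observe the field on a continuum, usually away from the sources. In a distributed array there are finitely many observation points, and some of them lie next to the scatterers. Results on stable random sampling cover finitely many points, but they ask for logarithmic oversampling \cite{bass2013}. Without oversampling, even the simplest model, the random Vandermonde matrix \cite{ryan2009}, raises a difficulty. Tucci and Whiting conjectured that its limiting spectrum has an atom at zero \cite{tucci2011}, and later found numerical evidence against this in the square case \cite{tucci2012}. Such an atom would mean that random placement loses a fixed fraction of the dimensions.

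The contributions of this paper are the following. First we prove a non-asymptotic form of \eqref{eq:old} for any antenna positions. We then show that random placement loses no fixed fraction of the dimensions, so that the rank is close to $\min(M,4\pi r/\lambda)$ already at the critical number of antennas. The same argument settles the Vandermonde question for uniform phases.

In the second part we turn to dense arrays and determine the remainder in \eqref{eq:old}. Antennas close to the ring turn out to add dimensions without limit, and \eqref{eq:old} holds if and only if $M=o((r/\lambda)^3)$. The two parts combine into a single closed form law for all $M$. To our knowledge these results are new. All longer proofs are in the Appendix.

We use the following notation. Boldface letters are vectors and matrices, $(\cdot)^H$ is the conjugate transpose, $\|\cdot\|$ is the Euclidean or spectral norm, and $\preceq$ is the positive semidefinite order. We write $j=\sqrt{-1}$, and $\meas$ for Lebesgue measure. The letters $c,C$ denote positive constants that may change from line to line and depend only on parameters declared to be fixed. The relation $x\asymp y$ means $cy\le x\le Cy$, and $x\sim y$ means $x/y\to1$.

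\section{Channel Covariance in Distributed Arrays}

\subsection{Channel Model}

We adopt the one-ring model of \cite{yin2014}. The user is at the origin, and we take $r$ as the unit of length. Put
\[
\kappa\triangleq 2\pi r/\lambda,
\]
so that the leading term in \eqref{eq:old} is $2\kappa$. Antenna $m$ is located at $\rho_me^{j\theta_m}$. Its distance to the scatterer $e^{j\varphi}$ is $d_{\rho_m}(\varphi-\theta_m)$, where $d_\rho(\varphi)\triangleq|\rho-e^{j\varphi}|$. Up to a phase common to all antennas, a path whose last leg has length $d$ has gain
\[
g(d)\triangleq w(d)e^{-j\kappa d},\qquad w(d)\triangleq(1+d)^{-\gamma/2},
\]
where $\gamma\ge0$ is the path loss exponent. The setting of \eqref{eq:old} is $\gamma=0$. The scatterers are uniform on the ring and the paths have independent uniform phases. With $g_m(\varphi)\triangleq g(d_{\rho_m}(\varphi-\theta_m))$, the covariance is therefore
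\begin{equation}\label{eq:R}
[\bR]_{mm'}=\frac1{2\pi}\int_0^{2\pi}g_m(\varphi)\overline{g_{m'}(\varphi)}\,d\varphi .
\end{equation}

The algebraic rank of $\bR$ carries no information. Indeed, $g_m$ continues analytically with branch points at $\theta_m\pm j|\log\rho_m|$ and a nonzero jump across the vertical cuts that start there. For random antennas these cuts are distinct, so $\bR$ is almost surely nonsingular. As in the simulations of \cite{yin2014}, we study
\[
\rank_\tau(\bR)\triangleq\#\{\text{eigenvalues of }\bR\text{ greater than }\tau\}.
\]
A different normalization of the gain amounts to a change of $\tau$.

Define the Fourier coefficients
\begin{equation}\label{eq:cn}
c_n(\rho)\triangleq\frac1{2\pi}\int_{-\pi}^{\pi}g(d_\rho(\varphi))e^{-jn\varphi}\,d\varphi=c_{-n}(\rho).
\end{equation}
We call $n$ a mode and $|c_n|^2$ its energy. By Parseval's identity, $\bR$ is the Gram matrix of the vectors
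\[
\bv_m\triangleq\big(c_n(\rho_m)e^{-jn\theta_m}\big)_{n\in\mathbb Z},\qquad\|\bv_m\|\le1,
\]
and it has the same nonzero eigenvalues as $\sum_m\bv_m\bv_m^H$. By the min-max principle, $\rank_\tau$ of a Gram matrix cannot increase when vectors or coordinates are deleted, or when vectors are shortened by scalar factors. Moreover, for $\mathbf X,\mathbf Y\succeq0$,
\begin{equation}\label{eq:split}
\rank_\tau(\mathbf X+\mathbf Y)\le\rank(\mathbf X)+\tr(\mathbf Y)/\tau .
\end{equation}

\subsection{A Rank Bound for Arbitrary Arrays}

Our first result makes no assumption on the antenna positions.

\begin{proposition}\label{prop:det}
For any $M$ antennas in the plane, any $\gamma\ge0$ and any $\tau>0$,
\[
\rank_\tau(\bR)\le\frac{4\pi r}{\lambda}+\frac8\pi\sqrt{\frac M\tau}+3 .
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:det}.
\end{IEEEproof}

This proves \eqref{eq:old} in the exact model whenever $M/\tau=o(\kappa^2)$. We will see that some restriction on $M$ is necessary.

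\section{Rank Law in Random Distributed Arrays}

From now on the antennas are independent and uniform in a bounded cell $\Omega$, whose area in units of $r^2$ is $|\Omega|$.

\subsection{A Rank Model for Any Number of Antennas}

Define
\begin{equation}\label{eq:Nstar}
N_\star\triangleq2\sqrt{\kappa^2+\left(\frac{3\pi\kappa^2M}{8|\Omega|\tau}\right)^{2/5}} .
\end{equation}
The main result is the following.

\begin{theorem}\label{thm:main}
Fix $\gamma\ge0$, and let $\Omega$ be a disk of fixed radius $\ell>1$ centered at the user. Then
\[
\lim_{\tau\to0}\ \limsup_{\kappa\to\infty}\ \sup_{M\ge1}\
\E\left|\frac{\rank_\tau(\bR)}{\min(M,N_\star)}-1\right|=0 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

To first order, each antenna adds one dimension until $M=4\pi r/\lambda$. The rank then stays at $4\pi r/\lambda$ as long as $M=o(\kappa^3)$, and beyond that it grows like $(\kappa^2M)^{1/5}$. Theorem~\ref{thm:main} is deduced from the two stronger statements below.

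\subsection{Sparse and Critically Sampled Arrays}

When $M$ is comparable to $\kappa$, the matrix $\sum_m\bv_m\bv_m^H$ need not be close to its mean. We use instead a general result on vectors with random phase ramps.

\begin{proposition}\label{prop:phase}
For all $\eta,a\in(0,1)$ and $A\ge1$ there exist $\tau_0>0$ and $N_0$ with the following property. Let $N\ge N_0$, let $\theta_1,\dots,\theta_M$ be independent and uniform on $[0,2\pi)$, and let $b_{mn}$, $|n|\le N$, be deterministic. Assume that for every $m$:
\begin{enumerate}
\item[(i)] $\sum_n|b_{mn}|^2\le1$;
\item[(ii)] the entries with $|b_{mn}|^2>A/N$ have total energy at most $a^2\eta^4/16$;
\item[(iii)] at least $m+\eta N$ entries satisfy $|b_{mn}|^2\ge a/N$.
\end{enumerate}
Then the Gram matrix $\mathbf G$ of the vectors $(b_{mn}e^{-jn\theta_m})_{|n|\le N}$ satisfies $\E\rank_{\tau_0}(\mathbf G)\ge(1-4\eta)M$.
\end{proposition}
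\begin{IEEEproof}
See Appendix~\ref{app:phase}.
\end{IEEEproof}

The proof follows the distance from each vector to the span of its predecessors, a standard device for random determinants \cite{tao2006}. We show that the average of the squared distance over a short arc of angles is concentrated, with a variance bound that does not involve the threshold. A Remez-type step, as in the Logvinenko--Sereda theorem \cite{kovrijkine2001}, then passes from the average to almost all angles.

\begin{theorem}\label{thm:lower}
For all $\eta>0$ and $\gamma\ge0$ there exist $\tau_0,\kappa_0>0$ such that the following holds. If $\Omega$ is a disk of any radius $\ell\ge1$ centered at the user, $\kappa\ge\kappa_0$ and $\tau\le\tau_0\ell^{-\gamma}$, then for every $M\ge1$,
\[
\E\rank_\tau(\bR)\ge(1-\eta)\min\left(M,\frac{4\pi r}{\lambda}\right).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
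\end{IEEEproof}

The constants do not depend on $\ell$. The result thus covers the near field, the far field and everything in between. The factor $\ell^{-\gamma}$ is the order of the path gain at the cell edge.

Some symmetry of the cell is needed at the critical number of antennas. Suppose that three quarters of its area lie in a distant and narrow sector, where $|\partial_\varphi d-\sin\varphi|\le\epsilon$. Multiplying all $g_m$ by $e^{-j\kappa\cos\varphi}$ leaves $\bR$ unchanged. After this, one integration by parts shows that each antenna of the sector has energy $O(1/\kappa)$ on the modes $|n|>2\epsilon\kappa$. For $M=\lfloor2\kappa\rfloor$, \eqref{eq:split} then bounds the rank by $(\frac12+4\epsilon+o(1))\kappa$ with high probability.

Proposition~\ref{prop:phase} also answers the question of \cite{tucci2011,tucci2012} for uniform phases. Let $\mathbf V$ be the $N\times M$ matrix with entries $N^{-1/2}e^{jn\theta_m}$, $0\le n<N$. As $M/N\to p\in(0,\infty)$, the mean spectral distribution of $\mathbf V^H\mathbf V$ converges to a probability measure \cite{ryan2009,tucci2011}.

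\begin{corollary}\label{cor:vdm}
For independent uniform phases, the mass of this measure at zero is exactly $\max(0,1-1/p)$. In particular there is no atom at zero in the square case.
\end{corollary}
\begin{IEEEproof}
The mass is at least this value since $\rank(\mathbf V)\le N$. Conversely, put $N'=\lfloor(N-1)/2\rfloor$, and keep the first $2N'+1$ rows and the first $\min(M,\lfloor(2-\eta)N'\rfloor)$ columns. After multiplying the columns by phases, Proposition~\ref{prop:phase} applies with $a=1/3$ and $A=1$. Hence the limit gives mass at least $(1-5\eta)\min(1,1/p)$ to $[\tau_0,\infty)$. Let $\eta\to0$.
\end{IEEEproof}

\subsection{Dense Arrays}

For larger $M$ we can keep the threshold fixed, drop the symmetry, and identify the remainder. Define
\begin{align*}
\Delta_1&\triangleq\kappa^{1/3}\Big(\frac32\log\frac{M}{\kappa^{2/3}}\Big)^{2/3},&
\Delta_2&\triangleq N_\star-2\kappa,
\end{align*}
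and $\Delta\triangleq\max(\Delta_1,\Delta_2)$.

\begin{theorem}\label{thm:dense}
Fix $\gamma\ge0$, $\tau>0$, $\epsilon>0$, and a bounded cell $\Omega$ that contains the closed unit disk in its interior. As $\kappa\to\infty$, uniformly in $M\ge\kappa^{1+\epsilon}$, the following bounds hold with probability at least $1-M^{-2}$:
\begin{align}
\rank_\tau(\bR)&\ge\frac{4\pi r}{\lambda}+(1-o(1))\Delta-\frac{C\kappa^4}{M^3},\label{eq:denselow}\\
\rank_\tau(\bR)&\le\frac{4\pi r}{\lambda}+(1+o(1))\Delta-\frac{c\kappa^4}{(M\log\kappa)^3}.\label{eq:denseup}
\end{align}
In particular, $\rank_\tau(\bR)=4\pi r/\lambda+(1+o(1))\Delta$ for all $M\ge\kappa^{11/9}$, and the exponent $11/9$ cannot be lowered.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:modes} and~\ref{app:dense}.
\end{IEEEproof}

\begin{table}[t]
\caption{The remainder $\rank_\tau(\bR)-4\pi r/\lambda$ in Theorem~\ref{thm:dense}}
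\label{tab:regimes}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
\hline
Number of antennas & Remainder\\
\hline
$\kappa^{1+\epsilon}\le M\le\kappa^{11/9}/\log^2\kappa$ & $-\kappa^4/M^3$, up to logarithms\\
$\kappa^{11/9}\le M=o(\kappa^{4/3}\log^{5/3}\kappa)$ & $\sim\Delta_1$\\
$M/(\kappa^{4/3}\log^{5/3}\kappa)\to\infty$ & $\sim\Delta_2$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:regimes} lists the three regimes. The negative term comes from modes for which the Bessel function $J_n(\kappa)$ nearly vanishes, and which the ring hardly radiates. The term $\Delta_1$ comes from rays tangent to the ring. It has the form of the classical excess bandwidth formula \cite{song2001}, and is shown here to be attained by a finite random array. The term $\Delta_2$ comes from antennas so close to the ring that they see the corner of the distance function. That a singular kernel produces a power law at fixed frequency is classical \cite{birman1977}. Here the law is needed uniformly in $\kappa$, down to the cutoff.

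Theorem~\ref{thm:dense} and Proposition~\ref{prop:det} show that \eqref{eq:old} holds, with probability tending to one, if and only if $M=o(\kappa^3)$. The expression $2\kappa+\Delta$ depends on the cell only through its area. For dense arrays this confirms the observation in \cite{yin2014} that the shape of the cell does not matter.

\section{Conclusions}

We determined the numerical rank of the one-ring covariance for every number of randomly placed antennas, with exact wavefronts and with path loss. For dense arrays we also found the remainder term. Some points are not settled. The threshold $\tau_0$ in Theorem~\ref{thm:lower} is not explicit. The negative remainder is determined only up to a factor $\log^3\kappa$. Finally, for $M\asymp\kappa$ the rank depends on the shape of the cell, and we have computed it only for a centered disk.

\appendix

\subsection{Proof of Proposition \ref{prop:det}}\label{app:det}

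We write $d=d_\rho(\varphi)$, $d'=\partial_\varphi d$, $\rho_*\triangleq\min(1,\rho)$ and $w_\rho\triangleq w(|\rho-1|)=\max_\varphi w(d)$. We assume $\rho\notin\{0,1\}$. Random antennas avoid these values, and Lemma~\ref{lem:tail} extends to them by continuity.

For $\rho>1$ substitute $\varphi=\pi+\beta+\arcsin(\rho^{-1}\sin\beta)$. With $D=(\rho^2-\sin^2\beta)^{1/2}$, a direct calculation gives
\begin{equation}\label{eq:param}
d=D+\cos\beta,\quad d'=-\sin\beta,\quad\frac{d\varphi}{d\beta}=\frac dD\in(0,2).
\end{equation}
For $\rho<1$ we have $d_\rho=\rho\,d_{1/\rho}$. Hence $|d'|\le\rho_*$, each of $d$ and $d'$ has two arcs of monotonicity, and for $\sigma>0$,
\begin{equation}\label{eq:graze}
\meas\{\varphi:1-(d'/\rho_*)^2\le\sigma^2\}\le4\pi\sigma .
\end{equation}

\begin{lemma}\label{lem:tail}
For every integer $N>\kappa$,
\begin{equation}\label{eq:tail}
\sum_{|n|>N}|c_n(\rho)|^2\le\frac{8}{\pi^2(N-\kappa)} .
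\end{equation}
For $k\ge\kappa\rho_*$ and $0<\delta<1/4$, with an absolute constant $C$,
\begin{equation}\label{eq:edge}
\sum_{|n|>(1-\delta)k}|c_n(\rho)|^2\le Cw_\rho^2\Big(\sqrt\delta+\frac1{\delta k}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $n>\kappa$ and $\Phi=\kappa d+n\varphi$. Integrating \eqref{eq:cn} by parts bounds $2\pi|c_n|$ by the total variation of $w(d)/\Phi'$. Both $w(d)$ and $1/\Phi'$ have two arcs of monotonicity, and they take values in $[0,1]$ and $[0,1/(n-\kappa)]$. The variation is thus at most $4/(n-\kappa)$. So $|c_n|\le2/(\pi(n-\kappa))$, and \eqref{eq:tail} follows.

For \eqref{eq:edge} we may assume $\delta k\ge1$, since the total energy is at most $w_\rho^2$. The set $S=\{\kappa|d'|>(1-2\delta)k\}$ has measure at most $8\pi\sqrt\delta$ by \eqref{eq:graze}. The restriction of $g(d)$ to $S$ therefore has energy at most $4w_\rho^2\sqrt\delta$. The complement of $S$ consists of at most two arcs. The same integration by parts bounds the $n$-th coefficient of the restriction to these arcs by $Cw_\rho/(|n|-(1-2\delta)k)$. Summing the squares gives \eqref{eq:edge}.
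\end{IEEEproof}

Write $\bR$ as the sum of the Gram matrices formed from the modes $|n|\le N$ and $|n|>N$. By \eqref{eq:split} and \eqref{eq:tail},
\[
\rank_\tau(\bR)\le2N+1+\frac{8M}{\pi^2\tau(N-\kappa)} .
\]
The choice $N=\lceil\kappa+\frac2\pi\sqrt{M/\tau}\rceil$ proves Proposition~\ref{prop:det}.

\subsection{Proof of Proposition \ref{prop:phase}}\label{app:phase}

Draw $t$ uniformly from $[1-\eta,1]$. Given $t$, keep each vector independently with probability $t$. Fix $m$, and let $\bP$ be the projector onto the orthogonal complement of the kept vectors with index less than $m$. Put
\[
\mathbf b(\theta)=(b_{mn}e^{-jn\theta})_{|n|\le N},\qquad f(\theta)=\|\bP\mathbf b(\theta)\|^2 .
\]
Let $B=16\pi A/(a^2\eta^4)$, $N\ge B$ and $I=[-B/N,B/N]$. Let $\bPi$ be the average of $\mathbf b(\theta)\mathbf b(\theta)^H$ over $I$. Then $Q=\tr(\bP\bPi)\in[0,1]$ is the average of $f$ over $I$. We write $\E_t$ and $\mathrm{Var}_t$ for the mean and variance given $t$.

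\subsubsection{Mean}
Adding a common angle to $\theta_1,\dots,\theta_{m-1}$ preserves their law. Hence $\E_t\bP$ is diagonal, and the law of $f(\theta)$ does not depend on $\theta$. The diagonal entries of $\mathbf I-\bP$ are nonnegative and sum to less than $m$. By (iii),
\begin{equation}\label{eq:meanQ}
\E_tQ=\sum_n|b_{mn}|^2\,\E_t[\bP]_{nn}\ge\frac aN\,\eta N=a\eta .
\end{equation}

\subsubsection{Variance}
Split $\mathbf b=\mathbf b_1+\mathbf b_2$, where $\mathbf b_2$ holds the large entries in (ii). For a unit vector $\mathbf x$, Parseval's identity bounds the average of $|\mathbf x^H\mathbf b_1(\theta)|^2$ over $I$ by $\frac N{2B}\cdot2\pi\cdot\frac AN$. Therefore
\[
\|\bPi\|\le\frac{2\pi A}{B}+\frac{a^2\eta^4}{8}=\frac{a^2\eta^4}4 .
\]
For $i<m$, let $Y_i$ be the value of $Q$ with vector $i$ dropped, minus its value with vector $i$ kept. The two projectors differ by a projector of rank at most one, so $0\le Y_i\le\|\bPi\|$.

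The Efron--Stein inequality \cite[Thm.~3.1]{boucheron2013} states that a function $Q$ of independent variables has variance at most $\sum_i\E(Q-Q_i)^2$, for any $Q_i$ not depending on the $i$-th variable. We apply it to the pairs formed by $\theta_i$ and the decision to keep vector $i$, with $Q_i$ the value of $Q$ when vector $i$ is dropped. This gives
\[
\mathrm{Var}_tQ\le\|\bPi\|\sum_{i<m}\E_tY_i=-\|\bPi\|\,\frac{d}{dt}\E_tQ .
\]
The equality is the Margulis--Russo formula. It holds because $\E Q$ is affine in the probability of keeping each vector. Integrating over $t$ shows that the average of $\mathrm{Var}_tQ$ is at most $\|\bPi\|/\eta$. By \eqref{eq:meanQ} and Chebyshev's inequality,
\begin{equation}\label{eq:probQ}
\Prob(Q<a\eta/2)\le\frac{4\|\bPi\|}{a^2\eta^3}\le\eta .
\end{equation}

\subsubsection{Small values}
The function $f$ is a trigonometric polynomial of degree at most $2N$ with $0\le f\le1$. Hence $F(z)=f(z/N)$ is entire and $|F(z)|\le e^{2|\operatorname{Im}z|}$. The entire functions with this bound and with $\max_{[-B,B]}|F|\ge a\eta/2$ form a compact family, by Montel's theorem. Each member has finitely many zeros in $[-B,B]$. By compactness there is $\delta\in(0,1)$, depending only on $a,\eta,B$, such that every member satisfies
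\[
\meas\{x\in[-B,B]:|F(x)|<\delta\}\le2B\eta .
\]
With \eqref{eq:probQ}, this gives $\Prob(f(\theta)<\delta)\le2\eta$ for an independent $\theta$ uniform on $I$. The law of $f(\theta)$ does not depend on $\theta$, so also $\Prob(f(\theta_m)<\delta)\le2\eta$.

\subsubsection{Counting}
Call $m$ successful if vector $m$ is kept and $f(\theta_m)\ge\delta$. This has probability at least $1-3\eta$. Each successful vector has squared distance at least $\delta$ from the span of the earlier successful ones. Their Gram matrix thus has determinant at least $\delta^M$ and trace at most $M$. If $p$ of its eigenvalues are at most $\tau_0$, then $x\le e^x$ gives $\delta^M\le\tau_0^pe^M$. For $\tau_0=(\delta/e)^{1/\eta}$ we obtain $p\le\eta M$. Hence $\E\rank_{\tau_0}(\mathbf G)\ge(1-4\eta)M$, and Proposition~\ref{prop:phase} follows.

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

For $|n|<k$ put $\nu=n/k$, $s=\sqrt{1-\nu^2}$ and
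\[
\chi_k(n)\triangleq k(s-\nu\arccos\nu)-\pi/4 .
\]
As a function of $n$, it has first derivative $-\arccos\nu$ and second derivative $1/(ks)$.

\begin{lemma}\label{lem:sp}
Fix $\epsilon,\delta>0$ and $\gamma$. Let $\rho\ge\epsilon$, $|\rho-1|\ge\epsilon$, $k=\kappa\rho_*$ and $|n|\le(1-\delta)k$. Then, uniformly in $\rho$ and $n$,
\begin{multline*}
2\pi k\,|c_n(\rho)|^2/w_\rho^2=(A_+-A_-)^2\\+4A_+A_-\cos^2\chi_k(n)+O(1/k)
\end{multline*}
with $A_\pm\asymp1$. For $\rho>1$, with $D=\sqrt{\rho^2-\nu^2}$ and $d_\pm=D\pm s$,
\[
A_\pm=\frac{w(d_\pm)}{w_\rho}\sqrt{\frac{d_\pm}{sD}} .
\]
\end{lemma}
\begin{IEEEproof}
Let $\rho>1$. By \eqref{eq:param}, the phase $\kappa d+n\varphi$ is stationary at $\beta=\arcsin\nu$ and at $\beta=\pi-\arcsin\nu$. There $d=d_\pm$ and $d''=\mp sD/d_\pm$. The two values of the phase differ by $2\kappa(s-\nu\arccos\nu)$. The stationary phase formula \cite[Thm.~7.7.5]{hormander} gives the claim. It is uniform because $w(d)/w_\rho\in[3^{-\gamma/2},1]$, and the derivatives of this ratio and of $d$ are bounded uniformly in $\rho\ge1+\epsilon$. For $\rho<1$ apply the same argument to $\kappa d_\rho=kd_{1/\rho}$.
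\end{IEEEproof}

Van der Corput's test \cite[Thm.~2.2]{graham1991} states that if $|F''|\asymp\Lambda$ on an interval of length $X$, then $\sum_ne^{jF(n)}=O(X\Lambda^{1/2}+\Lambda^{-1/2})$ on that interval. For each fixed integer $h\ne0$, it gives $\sum_{|n|\le(1-\delta)k}e^{2jh\chi_k(n)}=O(\sqrt k)$. By Weyl's criterion, these values $\chi_k(n)$ become equidistributed modulo $\pi$ as $k\to\infty$.

Fix $\epsilon\in(0,1/10)$. Lemma~\ref{lem:sp} with $\delta=\epsilon/32$ and the equidistribution give $a\in(0,1)$ with the following property. For large $\kappa$ and all $\rho$ as in the lemma, with $N=\lfloor\kappa\rfloor$,
\begin{equation}\label{eq:good}
\#\{|n|\le N:|c_n(\rho)|^2\ge aw_\rho^2/N\}\ge2\kappa\rho_*-\epsilon\kappa/4 .
\end{equation}

Use only $M'=\min(M,\lfloor2(1-\epsilon)\kappa\rfloor)$ antennas. Their radii have distribution function $x^2/\ell^2\le x^2$ on $[0,\ell]$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart1990} bounds by $2e^{-2M'y^2}$ the probability that the empirical distribution function deviates anywhere by more than $y$. So, with probability at least $1-2e^{-\epsilon^2\kappa/16}$,
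\[
\#\{i:\rho_i\le x\}\le2\kappa x^2+\epsilon\kappa/4\quad\text{for all }x .
\]
Condition on radii with this property. Discard the antennas with $\rho<\epsilon$ or $|\rho-1|<\epsilon$, which happens to each with unconditional probability at most $5\epsilon$. Number the others by increasing radius. If $\rho_m>1$, then $2\kappa-m\ge2\epsilon\kappa$. If $\rho_m<1$, then
\[
2\kappa\rho_m-m\ge2\kappa\rho_m(1-\rho_m)-\epsilon\kappa/4\ge3\epsilon\kappa/4 .
\]

We apply Proposition~\ref{prop:phase} to $b_{mn}=c_n(\rho_m)/w_{\rho_m}$, with $\epsilon/2$ in place of its parameter $\eta$. Condition (i) is Parseval's identity. Condition (iii) follows from \eqref{eq:good} and the two bounds just obtained. For (ii), choose a new $\delta$ so small that \eqref{eq:edge}, with $k=\kappa\rho_*\ge\epsilon\kappa$, bounds the energy of the entries $|n|>(1-\delta)k$ as required for large $\kappa$. Lemma~\ref{lem:sp} bounds the energy of each other entry by $A/N$, with $A$ depending only on $\epsilon$ and $\gamma$.

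Finally, $w_\rho^2\ge(2\ell)^{-\gamma}$ for $\rho\le\ell$. For $\tau\le\tau_0(2\ell)^{-\gamma}$ and large $\kappa$ we conclude that
\begin{align*}
\E\rank_\tau(\bR)&\ge(1-2\epsilon)(1-5\epsilon-o(1))M'\\&\ge(1-9\epsilon)\min(M,2\kappa).
\end{align*}
Since $\epsilon$ is arbitrary, Theorem~\ref{thm:lower} follows.

\subsection{Mean Energies of the Modes}\label{app:modes}

In this subsection $\gamma$, $\Omega$ and $\ell>1$ are fixed, $\kappa$ is large, and
\[
\mu_n=\mu_n(\ell)\triangleq\frac{2\pi}{|\Omega|}\int_0^\ell|c_n(\rho)|^2\rho\,d\rho .
\]
By symmetry we take $n\ge0$. We put $\nu=n/\kappa$, and
\[
u\triangleq(n-\kappa)\kappa^{-1/3},\qquad\mathcal E(u)\triangleq\tfrac{4\sqrt2}{3}u^{3/2}.
\]

\begin{lemma}\label{lem:airy}
The following bounds hold.
\begin{enumerate}
\item[(a)] For $n\le\kappa$, $\ \mu_n\ge c\kappa^{-1}(1-\nu+\kappa^{-2/3})^{1/2}$.
\item[(b)] For every $y>0$, at most $C\kappa y^3$ modes $n\le\kappa$ satisfy $\mu_n\le y/\kappa$.
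\item[(c)] If $u\ge0$ and $\mathcal E(u)\le\log\kappa$, then
\[
\mu_n\ge c\kappa^{-2/3}(1+u)^{-1/2}e^{-\mathcal E(u)} .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use the expansion of Chester, Friedman and Ursell \cite{chester1957}, in the smooth form of \cite[Thm.~7.7.18]{hormander}. Let a real phase $F$, depending smoothly on parameters, have $F'=F''=0\ne F'''$ at some point. Locally, a smooth change of variable brings it to the form $z^3/3+\zeta z+b$, with $\zeta,b$ smooth in the parameters. For a smooth real amplitude supported near the point, its integral against $e^{j\kappa F}$ equals
\begin{multline*}
2\pi e^{j\kappa b}\Big[\big(r_0+O(\kappa^{-1})\big)\kappa^{-1/3}\Ai(\kappa^{2/3}\zeta)\\
-j\big(r_1+O(\kappa^{-1})\big)\kappa^{-2/3}\Ai'(\kappa^{2/3}\zeta)\Big]+O(\kappa^{-10}).
\end{multline*}
Here $r_0,r_1$ are real and smooth in the parameters. Where $\zeta=0$, they are the value and the derivative at $z=0$ of the transformed amplitude.

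We apply this to $c_{-n}(\rho)$, with $\rho>1$, $F=\nu\varphi-d$ and $\nu$ near $1$. Away from the maximum of $d'$ the phase is not stationary, and the contribution is $O(\kappa^{-10})$. Let $t$ be the offset of $\varphi$ from this maximum, and $D_0=\sqrt{\rho^2-1}$. By \eqref{eq:param},
\[
d=D_0+t-\frac{t^3}6+\frac{t^4}{8D_0}+O(t^5).
\]
At $\nu=1$ we get $\zeta=0$ and $z=2^{-1/3}(t-t^2/(4D_0)+O(t^3))$. Hence $\partial_\nu\zeta=2^{1/3}$ there. The transformed amplitude is a multiple of $w(d)\,dt/dz$, so $r_0\ne0$ and
\[
\frac{r_1}{r_0}=2^{-2/3}\Big(\frac1{D_0}-\frac\gamma{1+D_0}\Big).
\]
This is nonzero when $\rho$ is close to $1$. There are thus a compact interval $I\subset(1,\ell)$ and $\delta_0>0$ such that, for $\rho\in I$ and $|\nu-1|\le\delta_0$,
\begin{multline}\label{eq:cfu}
|c_n(\rho)|^2\ge c\kappa^{-2/3}\Ai(\kappa^{2/3}\zeta)^2\\+c\kappa^{-4/3}\Ai'(\kappa^{2/3}\zeta)^2-O(\kappa^{-20}).
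\end{multline}

In the range of (c), $\kappa^{2/3}\zeta=2^{1/3}u(1+O(u\kappa^{-2/3}))$. The bound $\Ai(x)\ge c(1+x)^{-1/4}\exp(-\frac23x^{3/2})$ for $x\ge0$ gives (c).

For $x\ge0$, the modulus and phase representation \cite[Ch.~11]{olver1974} reads $\Ai(-x)=\mathcal M(x)\sin\vartheta(x)$, where $\mathcal M\asymp(1+x)^{-1/4}$ and $|\vartheta'|\asymp(1+x)^{1/2}$. Moreover,
\[
(1+x)^{1/2}\Ai(-x)^2+(1+x)^{-1/2}\Ai'(-x)^2\asymp1 .
\]
For $1-\delta_0\le\nu\le1$ take $x=-\kappa^{2/3}\zeta$ and $\sigma_n=(1-\nu+\kappa^{-2/3})^{1/2}$, so that $1+x\asymp\kappa^{2/3}\sigma_n^2$. Then \eqref{eq:cfu} becomes
\begin{equation}\label{eq:res}
\kappa|c_n(\rho)|^2\ge c\Big(\sigma_n+\frac{\sin^2\vartheta}{\sigma_n}\Big),\qquad\Big|\frac{d\vartheta}{dn}\Big|\asymp\sigma_n .
\end{equation}
For $\nu\le1-\delta_0$ we use Lemma~\ref{lem:sp} on a second fixed interval of radii above $1$. We choose it so close to $1$ that $A_+\ge2A_-$, which is possible since $d_+\ge2s$ and $d_+d_-=\rho^2-1$. This gives $\mu_n\ge c/\kappa$ for these modes. Together with \eqref{eq:res}, it proves (a).

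For (b) we may assume that $y$ is small, so that only $\nu\ge1-\delta_0$ matters. Fix $\rho\in I$. By \eqref{eq:res}, $\kappa|c_n(\rho)|^2\le y$ forces $\sigma_n\le Cy$ and $|\sin\vartheta|\le C\sqrt{y\sigma_n}$. On a dyadic block $\sigma_n\asymp\sigma\ge\kappa^{-1/3}$, the phase $\vartheta$ meets or approaches $O(\kappa\sigma^3)$ multiples of $\pi$. Each accounts for $O(1+\sqrt{y/\sigma})$ such modes. Summing over dyadic $\sigma\le Cy$ gives $O(\kappa y^3)$ modes. If $\mu_n\le y/\kappa$, then $\kappa|c_n(\rho)|^2\le Cy$ on at least half of $I$. Integrating the count over $\rho\in I$ proves (b).
\end{IEEEproof}

For $n>\kappa$ define $q\triangleq\sqrt{n^2-\kappa^2}$ and
\[
\bar\mu_n\triangleq\frac{3\pi\kappa^2}{8|\Omega|q^5},\qquad h_n\triangleq\max_{0\le t\le1}(nt-\kappa\sinh t).
\]

\begin{lemma}\label{lem:cusp}
As $\kappa,u\to\infty$, we have $h_n\ge cu$, $\mu_n\ge(1-o(1))\bar\mu_n$ and
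\[
\sqrt{\mu_n}\le(1+o(1))\sqrt{\bar\mu_n}+C\kappa^{-1/3}h_n^{1/2}e^{-h_n}.
\]
\end{lemma}
\begin{IEEEproof}
The maximum defining $h_n$ is attained at $T=\min(1,\operatorname{arccosh}\nu)$, and $c\kappa^{-1/3}\le T\le C\kappa^{-1/3}\sqrt u$. The function $n-\kappa\cosh t$ is concave and nonnegative on $[0,T]$. Therefore
\begin{equation}\label{eq:concave}
nt-\kappa\sinh t\ge(n-\kappa)t/2,\qquad0\le t\le T .
\end{equation}
In particular $h_n\ge(n-\kappa)T/2\ge cu$.

Let $\alpha=|\log\rho|$, so that $d^2=2\rho(\cosh\alpha-\cos\varphi)$. In the strip $|\operatorname{Re}\varphi|\le\pi$, the principal root $d$ is analytic off the cuts $\varphi=\pm jt$, $t\ge\alpha$. It has $\operatorname{Re}d\ge0$, so $|w(d)|\le1$. Move the contour in \eqref{eq:cn} to $\operatorname{Im}\varphi=-T$. The vertical sides cancel by periodicity. We obtain $c_n=c_n^{\rm line}+c_n^{\rm cut}$, where the second term is zero if $\alpha\ge T$.

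\emph{The line.} For $\varphi=\psi-jT$ we have $d^2=(\mathbf z-j\mathbf y)^T(\mathbf z-j\mathbf y)$, with the real vectors
\begin{align*}
\mathbf z&=(\rho,0)^T-\cosh T\,(\cos\psi,\sin\psi)^T,\\
\mathbf y&=\sinh T\,(\sin\psi,-\cos\psi)^T.
\end{align*}
Write $d=X+jY$. From $X^2-Y^2=\|\mathbf z\|^2-\|\mathbf y\|^2$ and $XY=-\mathbf z^T\mathbf y$ we get
\[
(\|\mathbf y\|^2-Y^2)(\|\mathbf y\|^2+X^2)=\|\mathbf y\|^2(\rho\cos\psi-\cosh T)^2 .
\]
Thus $|Y|\le\sinh T$ and $|X|\le\|\mathbf z\|$. With $\tilde\rho=\rho/\cosh T$, we have $(\rho\cos\psi-\cosh T)^2/\|\mathbf z\|^2=1-d_{\tilde\rho}'(\psi)^2$. Whenever $\|\mathbf z\|\ge\|\mathbf y\|$, it follows that
\[
|Y|\le\Big(1-\frac{1-d_{\tilde\rho}'(\psi)^2}4\Big)\sinh T .
\]
The remaining $\psi$ satisfy $|\sin\psi|\le T$. Using $|g(d)|\le e^{\kappa|Y|}$ and \eqref{eq:graze}, we find
\begin{equation}\label{eq:line}
|c_n^{\rm line}|\le C\big(T+(\kappa T)^{-1/2}\big)e^{-h_n}\le CTe^{-h_n}.
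\end{equation}
This is $o(\kappa/q^2)$. Indeed, for $n\le3\kappa$ we have $\kappa/q^2\asymp1/(n-\kappa)$ and $2h_n\ge(n-\kappa)T\to\infty$. For $n\ge3\kappa$ we have $h_n\ge n/3$.

\emph{The cut.} On the two sides of the cut, at $\varphi=-jt$, we have $d=\pm jy$, where
\[
y^2=2\rho(\cosh t-\cosh\alpha)=\sinh^2t-(\rho-\cosh t)^2 .
\]
Up to a constant factor of modulus one,
\[
c_n^{\rm cut}=\frac1{2\pi}\int_\alpha^Te^{-nt}\big(g(jy)-g(-jy)\big)\,dt .
\]
Since $w(\pm jy)=1+O(y)$ and $\coth x\le1+1/x$,
\begin{equation}\label{eq:jump}
g(jy)-g(-jy)=2\sinh(\kappa y)\big(1+O(y+\kappa^{-1})\big).
\end{equation}
We claim that for $\alpha\le t\le T$,
\begin{equation}\label{eq:dom}
nt-\kappa y\ge c\big((n-\kappa)t+q\alpha\big).
\end{equation}
By \eqref{eq:concave}, the left side is at least
\[
\frac{(n-\kappa)t}2+\frac{\kappa(\rho-\cosh t)^2}{2\sinh t}.
\]
If $n\ge3\kappa$, then $q\alpha\le C(n-\kappa)t$. The same holds if $n<3\kappa$ and $\alpha\le2t^2$, because $qT\le C(n-\kappa)$. Otherwise $|\rho-\cosh t|\ge\alpha/2$, and the inequality of the means bounds the sum from below by $c\alpha\sqrt{\kappa(n-\kappa)}\ge cq\alpha$. This proves \eqref{eq:dom}.

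We compare the cut integral with
\begin{equation}\label{eq:K1}
\frac1\pi\int_\alpha^\infty e^{-nt}\sinh(\kappa y_0)\,dt=\frac{\kappa}{\pi q^2}\,q\alpha K_1(q\alpha),
\end{equation}
where $y_0=\sqrt{t^2-\alpha^2}$ and $K_1$ is the modified Bessel function. This identity follows from the substitution $t=\alpha\cosh x$. The bound \eqref{eq:dom} also holds for $y_0$, for all $t\ge\alpha$, since $nt-\kappa y_0\ge\max((n-\kappa)t,q\alpha)$. Both integrands are therefore at most
\[
C\min(1,\kappa t)\,e^{-c(n-\kappa)t-cq\alpha},
\]
whose integral over $t>0$ is at most $C\kappa q^{-2}e^{-cq\alpha}$.

Fix $H$. After decreasing $c$, the part of either integral where $(n-\kappa)t>H$ or $q\alpha>H$ is at most $Ce^{-cH}\kappa q^{-2}e^{-cq\alpha}$. On the remaining part, $t\le T$ for large $u$, and $y=y_0(1+O(\alpha+t^2))$. There we also have $t\to0$, $\kappa t\alpha\le H^2u^{-3/2}$ and $\kappa t^3\le H^3u^{-3}$. By \eqref{eq:jump}, the ratio of the two integrands tends to $1$ uniformly. Letting $H\to\infty$ gives, uniformly in $\rho$,
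\[
|c_n^{\rm cut}|=\frac{\kappa}{\pi q^2}\big(q\alpha K_1(q\alpha)+o(1)e^{-cq\alpha}\big).
\]
Now $\int_0^\infty x^2K_1(x)^2dx=3\pi^2/32$ by \cite[6.576.4]{gradshteyn}. Both sides of the ring contribute, so
\[
\frac{2\pi}{|\Omega|}\int_0^\ell|c_n^{\rm cut}|^2\rho\,d\rho
\sim\frac{2\pi}{|\Omega|}\cdot\frac{\kappa^2}{\pi^2q^4}\cdot\frac2q\cdot\frac{3\pi^2}{32}=\bar\mu_n .
\]
The upper bound of the lemma follows from Minkowski's inequality, \eqref{eq:line} and $T\le C\kappa^{-1/3}h_n^{1/2}$. For the lower bound, integrate only over $q\alpha\le H$, where $c_n^{\rm line}=o(\kappa/q^2)$ is negligible, and then let $H\to\infty$.
\end{IEEEproof}

\begin{lemma}\label{lem:weak}
If $\kappa^{-1/4}\le\sigma\le1/4$, then at least $c\kappa\sigma^3$ modes $n\le\kappa$ satisfy $\mu_n\le C\sigma\kappa^{-1}\log\kappa$.
\end{lemma}
\begin{IEEEproof}
Let $G(\mathbf x)=g(\|\mathbf x\|)\Theta(\|\mathbf x\|)$ on $\mathbb R^2$, where $\Theta$ is a fixed smooth cutoff equal to $1$ on $[0,\ell+1]$. On the disk of radius $\ell$, the function $c_n(\rho)e^{jn\theta}$ is the convolution of $G$ with the measure $e^{jn\varphi}d\varphi/2\pi$ on the ring. At radial frequency $\xi$, the Fourier transform of this measure has modulus $|J_n(\xi)|$, and
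\[
\widehat G(\xi)=2\pi\int_0^\infty g(t)\Theta(t)J_0(\xi t)\,t\,dt .
\]
The Hankel function gives $J_0(x)=\operatorname{Re}(e^{jx}\mathcal H(x))$, with $|\mathcal H^{(i)}(x)|\le Cx^{-1/2-i}$ for $x>0$ and $i\le2$. So $\widehat G$ is a sum of two integrals with phases $(\pm\xi-\kappa)t$, whose amplitudes have $i$-th derivatives $O(\xi^{-1/2}t^{1/2-i})$. If $|\xi\mp\kappa|\ge1$, split the corresponding integral at $t=1/|\xi\mp\kappa|$ and integrate the outer part by parts twice. This gives $|\widehat G(\xi)|\le C\xi^{-1/2}(1+|\xi-\kappa|)^{-3/2}$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\mu_n\le C\int_0^\infty\frac{J_n(\xi)^2}{(1+|\xi-\kappa|)^3}\,d\xi .
\end{equation}

We use $|J_n|\le n^{-1/3}$ \cite{landau2000} and Debye's approximation with uniform error \cite[Ch.~11]{olver1974}. For $n<\xi\le2n$ and $S=\sqrt{\xi^2-n^2}\ge n^{2/3}$, the latter states that $J_n'(\xi)=O(\sqrt S/\xi)$ and
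\[
J_n(\xi)=\sqrt{\frac2{\pi S}}\Big(\cos\chi_\xi(n)+O\Big(\frac{n^2}{S^3}\Big)\Big).
\]
Consider the modes with $s=\sqrt{1-\nu^2}\in[\sigma/2,\sigma]$. For $|\xi-\kappa|\le\kappa s^2/4$ we have $S\asymp\kappa\sigma$, and hence
\[
J_n(\xi)^2\le2J_n(\kappa)^2+C\sigma\kappa^{-1}(\xi-\kappa)^2 .
\]
The other $\xi$ contribute at most $C\kappa^{-2/3}(\kappa\sigma^2)^{-2}\le C\sigma/\kappa$ to \eqref{eq:planch}. Therefore
\[
\mu_n\le CJ_n(\kappa)^2+C\sigma\kappa^{-1}\log\kappa .
\]
Over these modes, $\chi_\kappa(n)$ changes by an amount of order $\kappa\sigma^3$, in steps of order $\sigma$. At least $c\kappa\sigma^3$ of them thus have $|\cos\chi_\kappa(n)|\le C\sigma$. For those, $J_n(\kappa)^2\le C\sigma/\kappa$, because $1/(\kappa\sigma^3)\le\sigma$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:dense}}\label{app:dense}

We may assume $\epsilon\le1/2$. Choose $1<\ell_1\le\ell_2$ such that $\Omega$ contains the centered disk of radius $\ell_1$ and lies in that of radius $\ell_2$.

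\subsubsection{Reduction to the mean}
Truncate the vectors $\bv_m$ to the modes $|n|\le N_1=\lceil\kappa\rceil+M^2$. By \eqref{eq:tail}, this changes $\bR$ by a positive semidefinite matrix of norm at most $1/M$. Let $\bSig=\E\bv_1\bv_1^H$ for the truncated vector. Integration over a centered disk gives a diagonal matrix, so
\begin{equation}\label{eq:sandwich}
\diag(\mu_n(\ell_1))\preceq\bSig\preceq\diag(\mu_n(\ell_2)).
\end{equation}
Put $\bW=M\bSig+\tau\mathbf I$. Almost surely,
\[
\bv_m^H\bW^{-1}\bv_m\le\omega\triangleq\sup_\rho\sum_n\frac{|c_n(\rho)|^2}{M\mu_n(\ell_1)+\tau}.
\]
Split the sum at $|n|=(1-\delta)\kappa$ with $\delta=\kappa^{-\epsilon}$. Lemma~\ref{lem:airy}(a) and \eqref{eq:edge} with $k=\kappa$ give
\[
\omega\le C\kappa^{1+\epsilon/2}/M+C(\kappa^{-\epsilon/2}+\kappa^{\epsilon-1})\le C\kappa^{-\epsilon/2}.
\]
By Lemmas~\ref{lem:airy} and~\ref{lem:cusp}, $\mu_n(\ell_1)\ge c(\kappa+|n|)^{-5}$ for all $n$. If $M\ge\kappa^{12}$, splitting at $|n|=M^{1/6}$ and using \eqref{eq:tail} gives $\omega\le CM^{-1/6}$. In all cases $\omega\le CM^{-\epsilon/24}$.

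The matrices $\mathbf X_m=\bW^{-1/2}(\bv_m\bv_m^H-\bSig)\bW^{-1/2}$ are independent, Hermitian and centered, with $\|\mathbf X_m\|\le\omega$ and $\|\sum_m\E\mathbf X_m^2\|\le\omega$. Under these conditions, the matrix Bernstein inequality \cite[Thm.~1.4]{tropp2012} states that for $0<x\le1$,
\[
\Prob\Big(\Big\|\sum_m\mathbf X_m\Big\|>x\Big)\le2(2N_1+1)e^{-3x^2/(8\omega)} .
\]
For $x=1/\log M$ and large $\kappa$, this is at most $M^{-2}$. Outside this event,
\[
-x\bW\preceq\sum_m\bv_m\bv_m^H-M\bSig\preceq x\bW .
\]
By \eqref{eq:sandwich} and the min-max principle, we obtain
\begin{align}
\rank_\tau(\bR)&\ge\#\{n:M\mu_n(\ell_1)>(1+o(1))\tau\},\label{eq:countlow}\\
\rank_\tau(\bR)&\le\#\{n:M\mu_n(\ell_2)>(1-o(1))\tau\}.\label{eq:countup}
\end{align}
Modes $|n|>N_1$ do not enter these counts, by \eqref{eq:tail}. It remains to count, separately below and above the cutoff $\kappa$.

\subsubsection{Modes $|n|\le\kappa$}
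There are $2\kappa+O(1)$ of them. By Lemma~\ref{lem:airy}(b) with $y=2\tau\kappa/M$, all but $C\kappa^4/M^3$ are counted in \eqref{eq:countlow}. If $M\le\kappa^{11/9}$, apply Lemma~\ref{lem:weak} with $\sigma=c_1\kappa/(M\log\kappa)$ and a small constant $c_1$. It shows that at least $c\kappa^4/(M\log\kappa)^3$ of them are not counted in \eqref{eq:countup}. If $M>\kappa^{11/9}$, this number is $o(\Delta)$ and can be absorbed, because $\Delta\ge c\kappa^{1/3}\log^{2/3}\kappa$.

\subsubsection{Modes $|n|>\kappa$}
Fix $\eta\in(0,1)$, put $\Lambda=\log(M\kappa^{-2/3})\ge\frac13\log\kappa$, and take $n>\kappa$. The definitions are such that
\begin{align*}
\mathcal E(u)&=\Lambda\quad\text{at }n=\kappa+\Delta_1/2,\\
M\bar\mu_n&=\tau\quad\text{at }n=\kappa+\Delta_2/2 .
\end{align*}
Also $\Delta_2\asymp\min(M^{2/5}\kappa^{-1/5},M^{1/5}\kappa^{2/5})$. For $M\ge\kappa^{3/2}$ this gives
\begin{equation}\label{eq:D2}
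\Delta_2\ge c\kappa^{1/3}M^{1/45},\qquad\Delta_1=o(\Delta_2).
\end{equation}

Let $n-\kappa\le(1-\eta)\Delta_2/2$. Then $M\bar\mu_n\ge(1-\eta)^{-5/2}\tau$. By Lemma~\ref{lem:cusp}, the mode is counted in \eqref{eq:countlow} as soon as $u$ exceeds a constant depending on $\eta$. Next let $M\le\kappa^{3/2}$ and $n-\kappa\le(1-\eta)\Delta_1/2$. Lemma~\ref{lem:airy}(c) gives $M\mu_n\ge c(1+u)^{-1/2}e^{\eta\Lambda}\to\infty$, so this mode is counted too. With both signs of $n$, at least $(1-\eta)\Delta-O(\kappa^{1/3})$ modes $|n|>\kappa$ are counted in \eqref{eq:countlow}.

Now let $n-\kappa\ge(1+\eta)\Delta/2$. Then $u\to\infty$ and $M\bar\mu_n\le(1+\eta)^{-5/2}\tau$. By Lemma~\ref{lem:cusp}, the mode is not counted in \eqref{eq:countup}, provided that
\begin{equation}\label{eq:last}
e^{\Lambda}h_ne^{-2h_n}\to0 .
\end{equation}
For $M\ge\kappa^{3/2}$, this follows from $h_n\ge cu$ and \eqref{eq:D2}. For $M\le\kappa^{3/2}$, note that $h_n$ increases with $n$. At $n=\kappa+(1+\eta)\Delta_1/2$, a Taylor expansion gives $2h_n\sim\mathcal E(u)=(1+\eta)^{3/2}\Lambda$, which again implies \eqref{eq:last}. Thus at most $(1+\eta)\Delta+O(1)$ modes $|n|>\kappa$ are counted in \eqref{eq:countup}.

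Letting $\eta\to0$ and adding the two ranges proves \eqref{eq:denselow} and \eqref{eq:denseup}. For $M\ge\kappa^{11/9}$ we have $\kappa^4/M^3\le\kappa^{1/3}=o(\Delta)$. For $M\le\kappa^{11/9}/\log^2\kappa$, the last term of \eqref{eq:denseup} is at least $c\kappa^{1/3}\log^3\kappa$ in size and dominates $\Delta$, so the remainder is negative. This completes the proof of Theorem~\ref{thm:dense}.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix $\eta>0$ and $\tau\le\tau_0\ell^{-\gamma}$, with $\tau_0$ from Theorem~\ref{thm:lower}. Let $Z=\rank_\tau(\bR)/\min(M,N_\star)$.

For $M\le\kappa^{3/2}$ we have $N_\star\sim2\kappa$. Proposition~\ref{prop:det} and $\rank_\tau(\bR)\le M$ give $Z\le1+o(1)$ for all antenna positions. Theorem~\ref{thm:lower} gives $\E Z\ge1-\eta-o(1)$. Hence $\E|Z-1|\le\eta+o(1)$.

For $M>\kappa^{3/2}$ and large $\kappa$, we have $N_\star\le M$ and, by \eqref{eq:D2}, $2\kappa+\Delta=N_\star$. Theorem~\ref{thm:dense} gives $Z=1+o(1)$ outside an event of probability at most $M^{-2}$, on which $Z\le M$. Hence $\E|Z-1|=o(1)$.

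Both estimates are uniform in $M$, and $\eta$ is arbitrary. Theorem~\ref{thm:main} follows.

\end{document}
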